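\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,stmaryrd,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\H{\mathrm{H}}
\newcommand\z{\mathrm{Z}}
\newcommand\sO{\mathscr{O}}
\newcommand\sT{\mathscr{T}}
\newcommand\sI{\mathscr{I}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fX{\mathfrak{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\DR{\mathrm{DR}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Der{\mathrm{Der}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\hHom{\widehat{\mathrm{Hom}}}
\newcommand\hTot{\widehat{\mathrm{Tot}}\,}
\newcommand\RG{\mathbf{R}\Gamma}
\newcommand\bd{\mathbf{d}}
\newcommand\wt{\mathrm{wt}}
\newcommand\dv{\mathrm{div}}
\newcommand\ten{\otimes}
\newcommand\pd{\partial}
\newcommand\brh{\llbracket\hbar\rrbracket}
\newcommand\ps[1]{\llbracket #1\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
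\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We extend Pridham's parametrisation of $E_{-1}$ quantisations from $(-2)$-shifted symplectic structures to all $(-2)$-shifted Poisson structures. On an affine dg manifold with $n\ge 3$ co-ordinates, we show that a Poisson structure can be quantised as soon as it can be quantised to order $n-2$, and that this bound is optimal. A bound independent of the Poisson structure exists on every derived Deligne--Mumford stack of finite presentation over a field. For symplectic structures on derived Artin stacks, we prove that quantisations always exist, with no hypothesis on right connections.
\end{abstract}

\title{Deformation quantisation for $(-2)$-shifted Poisson structures}
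\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The shifted Poisson structures of \cite{poisson,CPTVV} contain the shifted symplectic structures of \cite{PTVV} as their non-degenerate case. For the shift $-2$, Pridham \cite{DQ} defined an $E_{-1}$ quantisation of a Poisson structure $\pi$ on $X$ to be a solution $S$ of the quantum master equation $D^{\nabla}e^S=0$ with leading term $\pi$. Here $D^{\nabla}$ is the differential of the right de Rham complex of a flat right connection $\nabla$ on $\sO_X$. Truncating the equation after $k$ loops gives the notion of a quantisation of order $k$.

The main results of that paper \cite[Propositions 1.37, 1.45 and 2.1]{DQ} concern non-degenerate $\pi$. They show that the only obstruction to quantisation is of first order. If $\sO_X$ admits any flat right connection, then essentially one connection kills this obstruction, and the quantisations are parametrised by power series in de Rham cohomology. A connection is constructed for dg manifolds generated in homological degrees $[0,2]$ over a discrete base \cite[Corollary 3.10]{DQ}, and an extension to Deligne--Mumford stacks is outlined. For degenerate $\pi$ there is a sufficient criterion \cite[Remark 1.38]{DQ}, which needs a compatible pre-symplectic structure. The later quantisation results of \cite{exact} rest on a self-duality which is only available for shifts $\ge -1$.

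We determine what happens when the two hypotheses, non-degeneracy and existence of a connection, are dropped. Proposition \ref{linprop} identifies the quantisations of an arbitrary $\pi$ with an affine space of cochains. Proposition \ref{modprop} gives a single class governing the existence of a flat right connection together with a first-order quantisation. It follows (Theorem \ref{sympthm}) that every $(-2)$-shifted symplectic derived Artin stack, over any base in characteristic $0$, carries a flat right connection and can be quantised.

Our main results are Theorems \ref{boundthm} and \ref{sharpthm}, and the global analogue Theorem \ref{DMthm}. Take an affine dg manifold with $n$ co-ordinates, of arbitrary degrees, over a field of characteristic $0$. Theorem \ref{boundthm} says that for every $\pi$ and every $\nabla$,
\[
\pi \text{ is quantisable}\quad\iff\quad \pi \text{ is quantisable to order } \max(1,n-2).
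\]
Theorem \ref{sharpthm} shows that this is optimal: for every $n\ge 3$ there is a Poisson structure which is quantisable to order $n-3$, but not to order $n-2$ for any connection. Thus the first-order criterion of \cite{DQ} extends to all Poisson structures exactly when $n\le 3$. Theorem \ref{DMthm} gives a bound on any derived Deligne--Mumford stack of finite presentation, depending only on the stack. We do not find the best constant there, and we do not know whether such a bound exists for Artin stacks.

The higher obstructions can be as complicated as any linear differential equation. For each $m\ge2$, Theorem \ref{univthm} realises the formal solvability of an arbitrary polynomial system of linear partial differential equations as the obstruction of order $m$. Consequently no algorithm decides whether a polynomial Poisson structure is quantisable (Corollary \ref{undeccor}).

Several of the ingredients are classical. The linear form of the quantum master equation, and its relation to differential forms, are familiar from the theory of semidensities \cite{Khu}. The first-order obstruction is a modular class, as surveyed in \cite{Bru}. Braun and Lazarev \cite{BL} study the analogous obstructions for cyclic $L_\infty$-algebras, and show that the first is decisive for odd doubles. Behrend, Peddie and Xu \cite{BPX} give a cohomological vanishing criterion for the shift $-1$. Barlet and Saito \cite{BS} used resolution of singularities to prove that the torsion of Brieskorn modules is locally bounded. Lemma \ref{latticelemma} adapts the normal crossings calculation of \cite{Ste} and \cite[Proposition 2.2]{BS} to formal coefficients; see also \cite{Sab}. The additional difficulty here is that $\pi$ involves polyvector fields which do not lift to a resolution, and Lemma \ref{tracelemma} deals with this at no cost to the bound. The examples of \S\ref{obssn} use Griffiths--Dwork reduction \cite{Gri}, and the passage from differential equations to undecidability is due to Denef and Lipshitz \cite{DL}.

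\subsection*{Notation}

Complexes are cochain complexes, and commutators are graded. We write $R$ for a graded-commutative differential algebra (CDGA) over $\Q$, and $K$ for a field of characteristic $0$. An operator on a graded-commutative algebra has order $\le k$ if its $(k+1)$-fold commutators with multiplication operators vanish.

As in \cite{DQ}, the \emph{space} of solutions of an equation is the simplicial set of solutions in the completed tensor products with polynomial forms on simplices. For a complex $V$ and $c\in\z^1V$, we write $\cZ(V,c)$ for the space of $v\in V^0$ with $dv=c$. It is empty if $[c]\neq0$, and otherwise has homotopy groups $\H^{-i}V$.

\tableofcontents

\section{Quantisations as cocycles}\label{affinesn}

\subsection{Curved right connections}

Since we do not assume that flat connections exist, we start from a connection with curvature. The following structure records everything we need, and will also be available for stacks.

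\begin{definition}\label{calcdef}
A \emph{calculus} consists of
\begin{itemize}
\item a graded-commutative $\Q$-algebra $P=\bigoplus_{p\ge0}P_p$, where $p$ is an additional grading called weight,
\item a CDGA $(\DR=\prod_{p\ge0}\DR_p,d)$, filtered by subcomplexes $F^p=\prod_{q\ge p}\DR_q$, with a continuous action $\beta\mapsto i_\beta$ making $P$ a graded module,
\item operators $\delta,\Delta$ of degree $1$ on $P$, and an element $\kappa\in\z^2F^1\DR$.
\end{itemize}
These must satisfy the following conditions:
\begin{enumerate}
\item for $\beta\in\DR_p$, the operator $i_\beta$ has weight $-p$ and order $\le p$;
\item $\delta$ is a derivation of weight $0$, and $\Delta$ has weight $-1$ and order $\le2$;
\item $D:=\delta+\Delta$ satisfies $[D,i_\beta]=i_{d\beta}$ and $D^2=i_\kappa$.
\end{enumerate}
A \emph{flat right connection} is an element $\alpha\in (F^1\DR)^1$ with $d\alpha+\kappa=0$. It gives a differential $D^\alpha:=D+i_\alpha$ on $P$.
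\end{definition}

By (3), we have $\delta^2=0$, while $[\delta,\Delta]$ and $\Delta^2$ have orders $\le1$ and $\le2$. Hence $[u,v]:=[[\Delta,u],v](1)$ is a shifted Lie bracket compatible with $\delta$ \cite{Kos}. Put $\hat P:=\prod_pP_p$ and $F^p\hat P:=\prod_{q\ge p}P_q$. A \emph{$(-2)$-shifted Poisson structure} is an element $\pi=\sum_{p\ge2}\pi_p$ of degree $0$ with $\delta\pi+\frac12[\pi,\pi]=0$. We write $\delta_\pi:=\delta+[\pi,-]$.

\begin{lemma}\label{LRlemma}
Let $\sT$ be a dg Lie--Rinehart algebra over an $R$-CDGA $A$, projective as a graded $A$-module. Let $\Delta$ be an $R$-linear operator of degree $1$, weight $-1$ and order $\le2$ on $P=\Sym_A(\sT[1])$ whose bracket is the Schouten bracket. Then $P$ is part of a calculus, in which $\DR_p=\HHom_A(P_p,A)$ acts by contraction.

The operators $D^\alpha$ are precisely the differentials $D^\nabla$ attached to flat right connections by \cite[Definitions 1.6 and 1.8]{DQ}.
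\end{lemma}
\begin{proof}
An operator of order $\le p$ is determined by its values on products of at most $p$ elements of $A\oplus P_1$. Suppose that $X$ has weight $-p$ and order $\le p$. For $a\in A$, the operator $[X,a]$ has order $\le p-1$ and kills all elements of weight $<p$, so it is zero. Thus $X$ is $A$-linear, and it is contraction with $X|_{P_p}$. We may therefore identify $\DR_p$ with the space of all operators of weight $-p$ and order $\le p$.

Counting weights and orders now shows that these operators commute, and that $d:=[D,-]$ preserves $\DR$. The operator $\kappa:=D^2=[\delta,\Delta]+\Delta^2$ lies in $\DR_1\oplus\DR_2$, because $\delta$ is a derivation of the bracket and the bracket satisfies the Jacobi identity. Then $d^2=[\kappa,-]=0$ and $d\kappa=[D,D^2]=0$.

Finally, the operators of \cite[Definition 1.8]{DQ} are the sums of $\delta$, a generator of the Schouten bracket, and contractions of weights $\le-2$. Two generators differ by an element of $\DR_1$, so these are the operators $D+i_\alpha$. Flatness means that the square $i_{\kappa+d\alpha}$ vanishes.
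\end{proof}

For an affine dg manifold with finitely many generators, we take $\sT=\Der_R(A)$. Local co-ordinates give operators $\Delta$, which differ by $1$-forms and so can be corrected to glue. Then $\DR$ is the de Rham complex $\DR(A/R)$, with the form $da$ acting as $[\Delta,a]$, and we are in the setting of \cite[\S1]{DQ}.

\subsection{Linearising the quantum master equation}

Fix a calculus and a Poisson structure $\pi$. Inside $P\brh$, set
\[
C:=\prod_{j\ge0}\hbar^j\bigoplus_{p\le j}P_p,\qquad \fm:=C\cap\hbar P\brh,\qquad \pi_\hbar:=\sum_p\hbar^{p-1}\pi_p .
\]
In the notation of \cite{DQ}, the complex of quantised polyvectors is $\hbar^{-1}C$, and $G^{k+1}=\hbar^kC$. The fibres over $\pi$ of the spaces in \cite[Definition 1.16]{DQ} are therefore as follows.

\begin{definition}
A \emph{quantisation} of $\pi$ with respect to a flat right connection $\alpha$ is an element $S=\pi_\hbar+s$, with $s\in\fm^0$, such that $e^{-S}D^\alpha(e^S)=0$. For $k\ge1$, a \emph{quantisation of order $k$} is a solution of this equation modulo $\hbar^kC$, with $s\in\fm^0/\hbar^kC^0$. We regard $\pi$ itself as the quantisation of order $0$, and we set $\hbar^\infty:=0$.
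\end{definition}

The element $e^{\pi_\hbar}$ lies in $P\brh$, although not usually in $C$. Define operators on $P\brh$ by
\[
D_\pi:=e^{-\pi_\hbar}De^{\pi_\hbar},\qquad I_\beta:=e^{-\pi_\hbar}i_\beta e^{\pi_\hbar},\qquad E_\pi:=e^{-\pi_\hbar}\hbar\pd_\hbar e^{\pi_\hbar},
\]
and put $D^\alpha_\pi:=D_\pi+I_\alpha$. Then $[D_\pi,I_\beta]=I_{d\beta}$ and $D_\pi^2=I_\kappa$, and $E_\pi$ commutes with $D_\pi$ and $I_\beta$.

From now on we identify $\hat P\brh$ with $C$, by sending $u\in P_p$ to $\hbar^pu$. This turns $\pi_\hbar$ into $\pi/\hbar$ and multiplies an operator of weight $-p$ by $\hbar^p$. It turns $\hbar\pd_\hbar$ into $\hbar\pd_\hbar+\wt$, where $\wt$ is multiplication by the weight.

\begin{lemma}\label{conjlemma}
The operators $D_\pi$, $I_\beta$ and $\hbar E_\pi$ preserve $C$ and $\fm$. On $\hat P\brh$ they are given, for $\beta\in\DR_q$, by
\begin{align*}
D_\pi&=\delta_\pi+\Delta(\pi)+\hbar\Delta,\\
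I_\beta&=\sum_{l=0}^q\frac{\hbar^{q-l}}{l!}[\ldots[i_\beta,\underbrace{\pi],\ldots,\pi}_{l}],\\
\hbar E_\pi&=\hbar(\hbar\pd_\hbar+\wt)+\sum_p(p-1)\pi_p .
\end{align*}
Modulo $\hbar$, the operator $I_\beta$ is multiplication by an element $\mu(\beta)$. The map $\mu\colon\DR\to(\hat P,\delta_\pi)$ is a morphism of filtered CDGAs, and $\mu(\kappa)=\delta_\pi\Delta(\pi)$.
\end{lemma}
\begin{proof}
Expand each conjugation as a sum of iterated commutators. The only polar term is $\hbar^{-1}(\delta\pi+\frac12[\pi,\pi])$, which is zero. Hence $C$ is preserved; infinite sums in $\DR$ cause no difficulty, as $C$ is closed in $P\brh$. The operators also preserve $\hbar P\brh$, and so they preserve $\fm$.

The term $l=q$ in $I_\beta$ has order $0$ and weights $\ge q$, which defines $\mu$. The remaining statements follow by reducing the identities $I_\beta I_\gamma=I_{\beta\gamma}$, $[D_\pi,I_\beta]=I_{d\beta}$ and $D_\pi^2(1)=I_\kappa(1)$ modulo $\hbar$.
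\end{proof}

On $1$-forms, $\mu$ is contraction with $\pi$, so it is the compatibility map of \cite{poisson}.

\begin{remark}\label{filtrmk}
Give $\hbar^jP_p\subset\hat P\brh$ the \emph{total weight} $p+2j$. This defines complete filtrations on $C$ and $\fm$, and $D^\alpha_\pi-\delta$ strictly raises total weight. Quasi-isomorphisms of these complexes can therefore be detected on the complexes $(P_p,\delta)$.
\end{remark}

\begin{proposition}\label{linprop}
For every Poisson structure $\pi$, every flat right connection $\alpha$ and every $1\le k\le\infty$, the map $s\mapsto e^s-1$ is an isomorphism from the space of quantisations of order $k$ to
\[
\cZ\big((\fm/\hbar^kC,\,D^\alpha_\pi),\ -D^\alpha_\pi(1)\big).
\]
\end{proposition}
\begin{proof}
The exponential is a bijection $\fm^0\to1+\fm^0$ compatible with reduction modulo $\hbar^kC$. For $a=e^s$ we have $e^{-S}D^\alpha(e^S)=a^{-1}D^\alpha_\pi(a)$, and $a$ is a unit of $C$. Also $D^\alpha_\pi(1)\in\fm$, since $D^\alpha(1)=0$. The same holds on each simplex.
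\end{proof}

We will accordingly regard a quantisation of order $k$ as an element $a\in1+\fm^0$ with $D^\alpha_\pi a\in\hbar^kC$.

\subsection{Varying the connection}

\begin{proposition}\label{modprop}
Give the cone of $\mu\colon F^1\DR\to F^1\hat P$ the differential $(\beta,u)\mapsto(-d\beta,\mu(\beta)+\delta_\pi u)$. Then the space of pairs consisting of a flat right connection and a first-order quantisation of $\pi$ is
\[
\cZ\big(\mathrm{cone}(\mu),\ (\kappa,-\Delta(\pi))\big).
\]
\end{proposition}
\begin{proof}
The element $(\kappa,-\Delta(\pi))$ is closed by Lemma \ref{conjlemma}. We have $\fm/\hbar C=F^1\hat P$, and by the same lemma the equations for a pair $(\alpha,s)$ are $d\alpha+\kappa=0$ and $\delta_\pi s+\Delta(\pi)+\mu(\alpha)=0$.
\end{proof}

Once a flat connection is known to exist, the next result is the parametrisation of \cite{DQ}. We include a direct proof, which applies to any calculus.

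\begin{proposition}\label{nondegprop}
Suppose that $\mu$ is a filtered quasi-isomorphism. Then the space in Proposition \ref{modprop} is contractible, and the space of pairs consisting of a flat right connection and a quantisation of $\pi$ is weakly equivalent to $\cZ(\hbar\DR\brh,0)$.
\end{proposition}
\begin{proof}
The cone is acyclic, which gives the first statement. Take a first-order pair $(\alpha,a)$. Modulo $\hbar$ we have $D^\alpha_\pi(ua)=\delta_\pi(u)a$, so $\beta\mapsto I_\beta a$ is a quasi-isomorphism $\DR\to C/\hbar C$.

We first allow the connection to depend on $\hbar$. Suppose that $\gamma\in\hbar\,\z^1\DR\brh$ satisfies $(D^\alpha_\pi+I_\gamma)a=\hbar^kc$, as $\gamma=0$ does for $k=1$. The operator $D^\alpha_\pi+I_\gamma$ has square zero, so $c$ is closed modulo $\hbar$. Thus $c\equiv I_{\gamma_k}a+D^\alpha_\pi b$ modulo $\hbar$, for some $\gamma_k\in\z^1\DR$ and $b\in C^0$. Replacing $(\gamma,a)$ with $(\gamma-\hbar^k\gamma_k,a-\hbar^kb)$ increases $k$. In the limit we obtain
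\[
(D^\alpha_\pi+I_\gamma)a=0 .
\]
The chain map $\DR\brh\to(C,D^\alpha_\pi+I_\gamma)$ given by $\beta\mapsto I_\beta a$ is a quasi-isomorphism, being one modulo $\hbar$. Applying $\hbar E_\pi$ to the displayed equation shows that it sends $\hbar^2\pd_\hbar\gamma$ to a coboundary. Hence $\gamma=d\beta$ for some $\beta\in\hbar\DR^0\brh$. Then $a':=I_{\exp\beta}\,a$ is congruent to $a$ modulo $\hbar$ and satisfies $D^\alpha_\pi a'=0$.

The map from pairs to first-order pairs is a Kan fibration. Indeed, by Remark \ref{filtrmk}, restriction from a simplex to a horn is a surjective quasi-isomorphism on forms with coefficients in $\hbar C$. The fibre through $a'$ is $\cZ(\hbar C,0)$, and $\beta\mapsto I_\beta a'$ gives $\hbar\DR\brh\simeq\hbar C$.
\end{proof}

Note that constants in $\hbar R$ can be added to $S$. The parameter in $\hbar^2\DR\brh$ used in \cite[Proposition 1.37]{DQ} corresponds to $\hbar^2\pd_\hbar S$, which accounts for the different power of $\hbar$.

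\section{Global quantisations}\label{globalsn}

Let $\fX$ be a strongly quasi-compact derived Artin $N$-stack, locally of finite presentation over $R$. In \cite[\S2]{DQ}, right connections on $\sO_\fX$ are described in outline, using a functorial Lie--Rinehart algebra which resolves the tangent sheaf. We now spell out such a resolution and obtain a calculus from it. Connections and quantisations on $\fX$ will mean those of this calculus.

\subsection{The calculus of a derived stack}\label{modelsn}

We recall from \cite[\S3]{poisson} that $\fX$ is presented by a cosimplicial diagram of stacky CDGAs with homotopy formally \'etale structure maps. Its de Rham complex and its polyvectors are homotopy limits over this diagram. A stacky CDGA $A$ is an algebra in double complexes, with a derived differential and a stacky differential $\pd$. Weak equivalences are levelwise quasi-isomorphisms for the derived differential. One passes to complexes by the lax monoidal functor $\hTot$, which takes Laurent series in the stacky degree. Applying it to internal Homs gives complexes $\hHom_A$.

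We call a module \emph{cofibrant} if it is a retract of a semi-free module after forgetting $\pd$. For such a module $M$, the functor $\hHom_A(M,-)$ preserves weak equivalences. \emph{Homotopy equivalence} will always refer to $\hHom$.

For cofibrant models of the algebras in our diagram, finite presentation implies that $\Omega^1_A$ is perfect after forgetting $\pd$. For each structure map $A\to A'$, the map $\Omega^1_A\ten_AA'\to\Omega^1_{A'}$ is a homotopy equivalence. Indeed its cone $M$ is perfect, and formal \'etaleness says that $M$ has acyclic total complex after base change to stacky degree $0$. Filtering the target by stacky degree then shows that $\hHom(M,M)$ is acyclic.

When $\fX$ is a Deligne--Mumford $1$-stack, we may instead use the diagram of all affine \'etale $\fX$-schemes. There is then no stacky direction.

\subsubsection{The structure sheaf}

Barycentric subdivision does not change homotopy limits. We may thus index our diagram by the poset of simplices $\sigma$ of a simplicial complex. In the Artin case the complex is countable, and we make it locally finite by passing to a mapping telescope of finite subcomplexes.

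Write $\mathrm{st}(\sigma)$ for the set of simplices containing $\sigma$. The intersection $\mathrm{st}(\sigma)\cap\mathrm{st}(\tau)$ is either $\mathrm{st}(\sigma\cup\tau)$ or empty. Consequently free diagrams, and cofibrant diagrams of modules, are preserved by tensor products and by restriction to stars. Choose a projectively cofibrant model $\sO$ for our diagram of algebras, so that $\Omega^1_{\sO}$ is a cofibrant $\sO$-module.

\subsubsection{The tangent sheaf}

Let $\Der(\sigma)$ consist of the $R$-linear derivations of the diagram $\sO|_{\mathrm{st}(\sigma)}$. This is a diagram of Lie--Rinehart algebras over $\sO$. We build a weak equivalence $\sT\to\Der$ by attaching cells in countably many rounds. Each cell freely adjoins a pair of generators $v,\pd v$ at some $\sigma$, in order to create or kill a class for the derived differential. Apart from its differentials, $\sT$ is then $\sO\ten_\Q\mathfrak g$, where $\mathfrak g$ is the free Lie algebra on a free diagram of vector spaces.

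Grade $\mathfrak g$ by the number of letters from each round. Order the multidegrees lexicographically, with later rounds more significant; this is a well-ordering. The derived differential strictly lowers the multidegree of elements of $\mathfrak g$. Each graded piece of $\mathfrak g$ is a summand of a sum of tensor products of free diagrams. Hence $\sT$ is a cofibrant $\sO$-module, and so are its symmetric powers.

The Chevalley--Eilenberg boundary of $\mathfrak g$ with coefficients in $\sO$ is an operator $\Delta$ on
\[
\Sym_{\sO}(\sT[1])=\sO\ten\Sym(\mathfrak g[1])
\]
which generates the Schouten bracket. Let $P_p$ be the Thom--Sullivan homotopy limit of $\hTot\Sym^p_{\sO}(\sT[1])$. Let $\DR_p$ consist of the families of elements of $\hHom(\Sym^p(\sT(\sigma)[1]),\sO(\sigma))$ which are natural in $\sigma$. These families and $\Delta$ act on the coefficients of Thom--Sullivan forms. Taking $\delta$ to be the total differential, the proof of Lemma \ref{LRlemma} shows that we have a calculus.

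\begin{lemma}\label{globallemma}
The algebras $P$ and $\DR$ are models for the polyvectors and the filtered de Rham complex of $\fX$. If $\pi$ is non-degenerate, then $\mu$ is a filtered quasi-isomorphism.
\end{lemma}
\begin{proof}
Call a cofibrant $\sO$-module $M$ Cartesian if all the maps $M(\sigma)\ten_{\sO(\sigma)}\sO(\tau)\to M(\tau)$ are homotopy equivalences. In that case $M(\sigma)\ten_{\sO(\sigma)}\sO\to M$ is a homotopy equivalence of modules on $\mathrm{st}(\sigma)$. In the Deligne--Mumford case this holds because it is a quasi-isomorphism of cofibrant modules. In the Artin case the star is finite, so the cone is a finite iterated extension of modules induced from its latching quotients, and these are contractible by induction. It follows that Homs from $M$ to $\sO$ over $\mathrm{st}(\sigma)$ can be computed at $\sigma$.

Apply this first to $\Omega^1_{\sO}$. We see that $\sT(\sigma)$ is dual to $\Omega^1_{\sO(\sigma)}$ up to homotopy equivalence, compatibly with the structure maps. So $\sT$ is Cartesian, and the natural map from $\hTot\Sym^p(\sT(\sigma)[1])$ to multiderivations is a quasi-isomorphism. These maps respect products and brackets, which identifies $P$.

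Now apply it to $\Sym^p(\sT[1])$. By cofibrancy, $\DR_p$ is the homotopy limit of the corresponding complexes over stars. The complex over $\mathrm{st}(\sigma)$ receives a quasi-isomorphism from $\hTot\Omega^p_{\sO(\sigma)}[-p]$, given by contraction. This identifies $\DR$.

Finally, the map $\mathrm{gr}_F^p\mu$ is compatible with restriction to stars. On each star it is the $p$th symmetric power of $\pi_2^\sharp$, which is a quasi-isomorphism when $\pi$ is non-degenerate.
\end{proof}

\subsection{Symplectic structures on derived Artin stacks}

By \cite{poisson,CPTVV}, symplectic structures on $\fX$ correspond to non-degenerate Poisson structures. Lemma \ref{globallemma} and Proposition \ref{nondegprop} therefore give the following.

\begin{theorem}\label{sympthm}
Let $\fX$ be a strongly quasi-compact derived Artin $N$-stack, locally of finite presentation over $R$, with a $(-2)$-shifted symplectic structure. Then $\sO_\fX$ admits a flat right connection, and the space of pairs consisting of such a connection and a first-order quantisation is contractible.

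The space of pairs consisting of a flat right connection and a quantisation is non-empty, with $i$th homotopy group $\hbar\,\H^{-i}(\DR(\fX/R))\brh$.
\end{theorem}

\section{Bounding the order of obstructions}\label{boundsn}

We now work over $K$ and allow $\pi$ to be degenerate. If $D^\alpha_\pi a=\hbar^kx$, then $x$ represents an $\hbar$-power torsion class in $\H^1C$. Our task is thus to bound this torsion.

\subsection{Twisted de Rham complexes}\label{twistsn}

\begin{definition}\label{leveldef}
A \emph{module with connection} is a $K[\hbar]$-module $H$ with a $K$-linear operator, written $\hbar E$, such that $[\hbar E,\hbar]=\hbar^2$. Thus $E$ itself acts on $H[\hbar^{-1}]$.

The module is \emph{standard} if it has the form $W\brh$ with $E=\hbar\pd_\hbar+\Theta$. Here $W$ is a vector space of any dimension, and $\Theta\in\mathrm{End}(W)$ is killed by a polynomial with roots in $\Q\cap(-1,0]$.

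The module has \emph{level} $\le r$ if $\hbar^r$ kills its $\hbar$-power torsion and there is a standard module $W\brh$ with an isomorphism $H[\hbar^{-1}]\cong W(\!(\hbar)\!)$, respecting $\hbar$ and $E$, under which the image $\bar H$ of $H$ satisfies
\[
\hbar^rW\brh\subset\bar H\subset\hbar^{-r}W\brh .
\]
\end{definition}

\begin{remark}\label{constrmk}
The subspace $W\subset W(\!(\hbar)\!)$ is the sum of the generalised eigenspaces of $E$ for eigenvalues in $(-1,0]$. Hence a $K[\hbar]$-linear map $W(\!(\hbar)\!)\to W'(\!(\hbar)\!)$ which has bounded pole order and commutes with $E$ is induced by a map $W\to W'$.
\end{remark}

For the rest of this subsection, let $B$ be an integral direct factor of the completion of an \'etale $K[z_1,\ldots,z_n]$-algebra along an ideal. Write $\Omega_B$ for the exterior algebra over $B$ on the $dz_i$. Take $f$ in the Jacobson radical of $B$ and a closed form $\alpha\in\Omega^1_B$. Consider the commuting operators
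\[
\bd:=d+\alpha+\hbar^{-1}df,\qquad E:=\hbar\pd_\hbar-\hbar^{-1}f .
\]

The ring $B$ is regular and excellent \cite[Theorem 102]{Mat}. If $f\ne0$, embedded resolution for excellent schemes in characteristic $0$ \cite{Tem} gives a composite $\rho\colon Y\to\mathrm{Spec}\,B$ of blow-ups in regular centres such that $Z:=\{f=0\}_{\mathrm{red}}\subset Y$ has simple normal crossings. Every closed point of $Y$ lies on $Z$ and has residue field finite over $K$. If $f=0$, we take $Y=\mathrm{Spec}\,B$.

Define $\Omega^1_Y$ to be the quotient of the K\"ahler differentials of $Y$ by the relations $db=\sum_i(\pd b/\pd z_i)dz_i$, for $b\in B$. This coherent sheaf has generic rank $n$. At a closed point it is generated by the differentials of a regular system of parameters, so it is free on them. Differential forms and logarithmic forms on $Y$ can therefore be handled just as on a smooth variety.

Write $\RG$ for the \v Cech complex of a sufficiently fine finite affine cover of $Y$, and a hat for $\hbar$-adic completion. Define a subcomplex of $(\Omega_Y[\hbar^{\pm1}],\bd)$ by
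\[
L:=\begin{cases}\Omega_Y[\hbar]+\hbar^{-1}\ker(df\wedge-\colon\Omega_Y\to\Omega_Y)& f\ne0,\\ \Omega_Y[\hbar]&f=0.\end{cases}
\]
In both cases $L^0=\sO_Y[\hbar]$.

\begin{lemma}\label{latticelemma}
The module with connection $\H^*\widehat{\RG(L)}$ is standard. In particular, it has no $\hbar$-torsion.
\end{lemma}
\begin{proof}
This is clear for $f=0$, so assume $f\neq0$. Put $\Omega_0:=\Omega_Y(\log Z)(-Z)$, the sheaf of forms whose pullback to each component of $Z$ is zero. Set
\[
L':=\Omega_Y[\hbar]\oplus\bigoplus_{j\ge1}\hbar^{-j}f^{j-1}\Omega_0 .
\]
This is stable under $\hbar$, $\bd$ and $E$. If $df\wedge\omega=0$, then taking residues of $d\log f\wedge\omega$ shows that $\omega\in\Omega_0$. Hence $L\subset L'$.

Filter $L'/L$ by the pole order in $\hbar$ minus the form degree. The graded pieces are copies of the Koszul complex $(\Omega_0,d\log f\wedge-)$ and of its good truncations. These are acyclic, since $d\log f$ is a nowhere vanishing logarithmic form. We may therefore replace $L$ with $L'$.

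We claim that $E$ is killed on $\H^*\RG(L'/\hbar L')$ by a polynomial with roots in $\Q\cap(-1,0]$. As the \v Cech complex is finite, it suffices to check this on an affine open with co-ordinates $y_i$ in which $f=v\prod_{i\le l}y_i^{m_i}$, with $v$ a unit and $m_i\ge1$. We may assume that the vector fields
\[
\xi_i:=(m_i+y_i\pd_i\log v)^{-1}y_i\pd_i\qquad(i\le l)
\]
are defined there. They satisfy $\xi_i(f)=f$, and contraction with $\xi_i$ preserves $L'$. Cartan's formula gives
\begin{equation}\label{cartan}
E+[\bd,\iota_{\xi_i}]=\hbar\pd_\hbar+\mathrm{Lie}_{\xi_i}+\alpha(\xi_i).
\end{equation}

Writing $u:=f/\hbar$, we see that $L'/\hbar L'$ is a subcomplex of $(f^{-1}\Omega_0/\Omega_0)[u]$. Filter it using the submodules $y^a\Omega_Y(\log Z)$, where the exponent $a$ runs from $(1-m_1,\ldots,1-m_l)$ to $(1,\ldots,1)$, increasing one entry at a time. This finite filtration is stable under $\bd$, $E$ and the contractions.

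Consider a graded piece at which $a_i$ increases. The right-hand side of \eqref{cartan} commutes with $u$. The function $\alpha(\xi_i)$ is divisible by $y_i$, and $\mathrm{Lie}_{\xi_i}$ sends $\Omega_Y(\log Z)$ into $y_i\Omega_Y(\log Z)$. So the right-hand side acts on this piece as the scalar $a_i/m_i$. Since $1-m_i\le a_i\le0$, the claim follows.

The eigenvalues of $E$ on $\H^*\RG(\hbar^jL'/\hbar^{j+1}L')$ thus lie in $(j-1,j]$. These intervals are disjoint, so all connecting maps for the $\hbar$-adic filtration vanish. Generalised eigenspaces then split $\H^*\RG(L'/\hbar^kL')$ as $\bigoplus_{j<k}\hbar^jW$, compatibly in $k$. We conclude by passing to the limit.
\end{proof}

We next need to return from $Y$ to a complex on which the polyvector fields of $B$ act. Let $B\to\sI^\bullet$ be the Cousin complex. This is a finite injective resolution by local cohomology modules, on which differential operators act naturally. Its total de Rham complex $J:=\Omega_B\ten_B\sI^\bullet$ is thus a dg module over $(\Omega_B,d)$.

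\begin{lemma}\label{tracelemma}
The inclusion $\Omega_B\to J$ extends to a morphism $\tau\colon\RG(\Omega_Y)\to J$ of dg $\Omega_B$-modules. The map $\tau$ does not lower form degree.
\end{lemma}
\begin{proof}
For a graded $\Omega_B$-module $M$, projection to forms of top degree identifies $\HHom_{\Omega_B}(M,J)$ with $\HHom_B(M,\Omega^n_B\ten\sI^\bullet)[-n]$. This is exact in $M$. The obstruction to extending the inclusion therefore lies in $\H^1\HHom_{\Omega_B}(\RG(\Omega_Y)/\Omega_B,J)$.

Filter by form degree, and put $M_p:=\RG(\Omega^p_Y)/\Omega^p_B$. The cohomology of this Hom complex is built from the groups
\[
\mathrm{Ext}^i_B(\H^qM_p,\Omega^n_B),\quad\text{placed in degree } i-q+n-p .
\]
We have $\H^0M_p=0$, since $\rho$ is an isomorphism outside codimension $2$. For $q\ge1$, the module $\H^qM_p$ is supported where the fibres of $\rho$ have dimension $\ge q$. That locus has codimension $\ge q+1$, so the Ext group vanishes unless $i\ge q+1$. The terms with $p<n$ thus lie in degrees $\ge2$.

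Finally, $M_n$ is acyclic. A blow-up with centre of codimension $c$ twists the sheaf of top forms by $c-1$ times the exceptional divisor, and this twist of the structure sheaf has derived direct image $\sO$. So the obstruction vanishes.

An element of form degree $p$ is killed by $\Omega_B^{n-p+1}$, and hence so is its image under $\tau$. In $J$, this forces form degree $\ge p$.
\end{proof}

Since $\tau$ is $\Omega_B$-linear and independent of $\hbar$, it commutes with $E$ and with the total differentials twisted by $\alpha+\hbar^{-1}df$.

\subsection{Affine dg manifolds}

\begin{definition}
A \emph{chart with $n$ co-ordinates} is a CDGA $A$ over $K$ such that $A^0$ is \'etale over $K[x_1,\ldots,x_l]$ and the graded algebra underlying $A$ is free over $A^0$ on generators $x_{l+1},\ldots,x_n$ of negative degrees.
\end{definition}

Every derived scheme locally of finite presentation over $K$ is covered by charts; cf.\ \cite[Theorem 4.1]{BBJ}. For a chart we have $P=A[x_1^*,\ldots,x_n^*]$, where $x_i^*$ has weight $1$ and degree $-1-\deg x_i$. In each pair $x_i,x_i^*$, call the even variable $z_i$ and the odd one $\theta_i$. Choosing signs suitably, we may take
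\[
\Delta=\sum_i\pd_{z_i}\pd_{\theta_i}.
\]
We have $\delta=[Q,-]$ for an element $Q\in P_1$ of degree $0$ with $[Q,Q]=0$. Since $\Delta(Q)\in A^1=0$, we get $\delta=[\Delta,Q]$, and hence $\kappa=0$.

\begin{proposition}\label{torsionprop}
Take a chart with $n$ co-ordinates, a Poisson structure $\pi$ and a flat right connection $\alpha$. Put $N:=\max(1,n-2)$, and give $C$ the differential $D^\alpha_\pi$.
\begin{enumerate}
\item If $x\in\z^1C$ represents an $\hbar$-power torsion class, then $\hbar^Nx\in D^\alpha_\pi(\fm^0)$.
\item Each module with connection $(\H^iC,\hbar E_\pi)$ has level $\le n$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: simplifying the connection.}
Let $\hat A^0$ be the completion of $A^0$ along the ideal $\delta A^{-1}$. Each $(P_p,\delta)$ is a complex of finitely generated $A^0$-modules whose cohomology is killed by this ideal. By Remark \ref{filtrmk}, we may therefore extend scalars from $A^0$ to $\hat A^0$ in each $P_p$ and $\DR_p$ without changing the cohomology of $C$ or of $\fm$.

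The inclusion of the de Rham complex of $\hat A^0$ in $\DR$ is then a quasi-isomorphism. This is the comparison between derived and algebraic de Rham cohomology \cite{FT,Bha}: generators of degree $-1$ produce the completion, and generators of lower degree contribute nothing, by the Poincar\'e lemma.

Hence $\alpha=\alpha'+d\beta$, with $\alpha'$ a closed $1$-form on $\hat A^0$. The component of $\beta$ in $\DR_0$ lies in $\hat A^0$, so its differential can be absorbed in $\alpha'$, and we may assume that $\beta\in F^1\DR$. Then $I_{\exp\beta}$ conjugates $D^{\alpha}_\pi$ to $D^{\alpha'}_\pi$, preserves $\fm$ and commutes with $E_\pi$. We may thus assume that $\alpha$ is a closed $1$-form on $\hat A^0$.

\smallskip
\emph{Step 2: passing to differential forms.}
Put $B:=\hat A^0\ps{z_{l+1},\ldots,z_n}$. There are finitely many monomials of each weight and degree in $z_{l+1},\ldots,z_n$ and the $\theta_i$. Therefore
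\[
\prod_iC^i=B[\theta_1,\ldots,\theta_n]\brh .
\]
We work with this product, and take homogeneous components at the end. Treating its factors separately, we may assume that $B$ is integral.

Write $Q+\pi=f+\nu$, with $f\in B$ and $\nu$ in the ideal generated by the $\theta_i$. As $Q+\pi$ is even, every term of $\nu$ has $\theta$-degree $\ge2$. As it has positive weights, $f$ lies in the Jacobson radical of $B$. Since $i_\alpha(Q)\in A^1=0$, we have
\[
D^\alpha_\pi=e^{-(f+\nu)/\hbar}\,\hbar(\Delta+i_\alpha)\,e^{(f+\nu)/\hbar},
\]
where conjugation means the finite sum of iterated commutators.

Now identify $B[\theta][\hbar]$ with
\[
M:=\bigoplus_p\hbar^{-p}\Omega^p_B[\hbar],
\]
by sending $1$ to $\hbar^{-n}dz_1\wedge\ldots\wedge dz_n$ and letting $\theta_i$ act as $\hbar\,\iota_{\pd/\pd z_i}$. Then $\hbar\pd_{\theta_i}$ becomes $dz_i\wedge-$, and $\theta$-degree $k$ becomes form degree $n-k$. Multiplication by the finite sum $e^{\nu/\hbar}$ becomes a $B[\hbar^{\pm1}]$-linear automorphism $g$ of $\Omega_B[\hbar^{\pm1}]$, and
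\[
D^\alpha_\pi=g^{-1}\bd g .
\]
The operator $g$ need not preserve $M$. However, a term of $\nu/\hbar$ of $\theta$-degree $k\ge2$ acts as $\hbar^{k-1}$ times a contraction. Hence
\begin{equation}\label{geqn}
(g^{\pm1}-1)\,\Omega^p_B[\hbar]\subset\hbar\,\Omega_B^{<p}[\hbar].
\end{equation}

\smallskip
\emph{Step 3: comparison with the resolution.}
By \eqref{geqn}, we have $\hbar^ngM\subset\Omega_B[\hbar]$. This gives a chain map
\[
\Phi:=\hbar^ng\colon M\to\RG(L).
\]
The operator $g$ also acts on $J[\hbar^{\pm1}]$. For $m\in M$ and $c\in\sI^q$, we have
\[
g^{-1}\bd g(m\ten c)=D^\alpha_\pi(m)\ten c+\sum_i[D^\alpha_\pi,z_i](m)\ten\pd_{z_i}c .
\]
So $M\ten_B\sI^\bullet$ is a subcomplex for the conjugated differential. The inclusion $M\to M\ten_B\sI^\bullet$ is a quasi-isomorphism, and remains so after completion.

Since $L^0=\sO_Y[\hbar]$ and $\tau$ does not lower form degree, $\tau$ sends $\RG(L)$ into
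\[
J[\hbar]+\hbar^{-1}\Omega_B^{\ge1}\ten\sI^\bullet .
\]
This module is preserved by $g^{-1}$, by \eqref{geqn}, and it is contained in $M\ten_B\sI^\bullet$. We obtain a chain map
\[
\Psi:=g^{-1}\tau\colon\RG(L)\to M\ten_B\sI^\bullet,\qquad\text{with }\Psi\Phi=\hbar^n .
\]

\smallskip
\emph{Step 4: proof of} (1) \emph{when $f\ne0$.}
As $x$ is odd, its terms have $\theta$-degree $\ge1$, and so have form degree $\le n-1$. By \eqref{geqn}, the element $\omega:=\hbar^Ngx$ lies in $\hbar^{-1}\Omega_B^{\le n-1}\brh$. It is $\bd$-closed, so its polar coefficient is killed by $df\wedge-$. Thus $\omega$ is a cocycle in $\widehat{\RG(L)}$.

Its class is torsion, because $\hbar^n\omega=\hbar^N\Phi(x)$. By Lemma \ref{latticelemma}, $\omega$ is the coboundary of an element $\eta$ with components of total degree $\le n-2$. Then $\hbar^Nx$ is the coboundary of $b:=\Psi(\eta)$. The components of $b$ have form degree $p$ and $\sI$-degree $q$ with $p+q\le n-2$.

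Suppose that the largest $q$ occurring in $b$ is positive. That part of $b$ is closed for the differential of $\sI^\bullet$, so it is the image under that differential of an element $b'$ with $p+q\le n-3$. The total differential raises $p+q$ by at most $1$. Subtracting the total coboundary of $b'$ from $b$ thus lowers the largest $q$, and preserves the bound $p+q\le n-2$.

After finitely many steps, $b$ lies in $\hat M$ and has form degrees $\le n-2$, that is, $\theta$-degrees $\ge2$. Replace $b$ with its component in $C^0$. Elements of degree $0$ and weight $0$ in $P$ have $\theta$-degree $0$, so $b$ has no term of weight $0$. Hence $b\in\fm^0$.

\smallskip
\emph{Step 5: proof of} (1) \emph{when $f=0$.}
Call an element of $B[\theta](\!(\hbar)\!)$ tame if its part of $\theta$-degree $k$ has pole order $\le k/2$, for all $k$. Multiplication by $e^{\pm\nu/\hbar}$ preserves tameness. The element $e^{\nu/\hbar}x$ is tame, involves only odd $k$, and is a coboundary for $\hbar(\Delta+i_\alpha)$. Choosing a primitive for each coefficient separately gives a tame primitive with $\theta$-degrees $\ge2$.

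Multiplying by $e^{-\nu/\hbar}$ gives a primitive of $x$ with $\theta$-degrees $\ge2$ and pole order at most $\lfloor n/2\rfloor\le N$. We conclude as in Step 4.

\smallskip
\emph{Step 6: proof of} (2).
Let $\epsilon=\sum_i\wt(z_i)\,z_i\pd_{z_i}$, where $\wt(z_i)\in\{0,1\}$ is the weight of $z_i$, and let $n_0$ be the number of $z_i$ of weight $0$. Under the identification of Step 2, the operator $\hbar\pd_\hbar+\wt$ becomes $\hbar\pd_\hbar+\mathrm{Lie}_\epsilon+n_0$. To see this, note that both kill the element $1$, and that they have the same commutators with $\hbar$, $B$ and the $\theta_i$. Since $\hbar\pd_\hbar+\wt$ kills $Q/\hbar$ and $\alpha(\epsilon)=0$, we obtain
\[
gE_\pi g^{-1}=E+n_0+[\bd,\iota_\epsilon].
\]

By Lemma \ref{latticelemma}, $\Phi$ and $\Psi$ induce maps $\H^iC\to W\brh\to\H^iC$ with composite $\hbar^n$, where $W\brh$ is standard. So $\hbar^n$ kills the torsion of $\H^iC$. After inverting $\hbar$, the maps $\hbar^{-n}\Phi$ and $\Psi$ exhibit $(\H^iC[\hbar^{-1}],E_\pi-n_0)$ as a direct summand of $(W(\!(\hbar)\!),E)$. By Remark \ref{constrmk}, this summand has the form $W'(\!(\hbar)\!)$. The image of $\H^iC$ lies between $W'\brh$ and $\hbar^{-n}W'\brh$. Multiplying by $\hbar^{n_0}$ removes the shift by $n_0$, and gives level $\le n$.
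\end{proof}

\begin{theorem}\label{boundthm}
Let $A$ be a chart with $n$ co-ordinates, and put $N=\max(1,n-2)$. Take any $(-2)$-shifted Poisson structure $\pi$ and any flat right connection on $A$. Then $\pi$ admits a quantisation if and only if it admits a quantisation of order $N$.

More precisely, for $k\ge N$ every quantisation of order $k$ agrees to order $k-N$ with a quantisation.
\end{theorem}
\begin{proof}
Take $a\in1+\fm^0$ with $D^\alpha_\pi a=\hbar^kx$. Then $x$ is a cocycle representing a torsion class. Proposition \ref{torsionprop} gives $b\in\fm^0$ with $D^\alpha_\pi b=\hbar^Nx$. So $a-\hbar^{k-N}b$ is a cocycle in $1+\fm^0$, and Proposition \ref{linprop} applies.
\end{proof}

\subsection{Derived Deligne--Mumford stacks}

Bounds on torsion do not pass to cokernels, so they cannot be glued directly. Bounds on the level can.

\begin{lemma}\label{levellemma}
Let $H'$ and $H''$ be modules with connection of level $\le r$. Then the kernel and cokernel of any morphism $H'\to H''$, and any extension $H$ of $H''$ by $H'$, have level $\le9r+1$.
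\end{lemma}
\begin{proof}
By Remark \ref{constrmk}, a morphism is induced by a linear map $W'\to W''$ after inverting $\hbar$. Comparing lattices, its kernel has level $\le2r$ and its cokernel has level $\le3r$.

For an extension, the torsion of $H$ is killed by $\hbar^{2r}$. The kernel of $\bar H\to\bar H''$ lies between $\hbar^rW'\brh$ and $\hbar^{-2r}W'\brh$, so $\bar H$ is $\hbar$-adically complete. Lift $\hbar^rW''$ linearly to $\bar H$, and extend by continuity. This identifies $H[\hbar^{-1}]$ with $W(\!(\hbar)\!)$ for $W=W'\oplus W''$, with
\[
\hbar^rW\brh\subset\bar H\subset\hbar^{-4r}W\brh .
\]
As $\hbar E$ preserves $\bar H$, the off-diagonal entry of $E$ is a series $\sum_{j\ge-5r-1}\hbar^jB_j$ with $B_j\in\mathrm{Hom}(W'',W')$. For $j\neq0$, the operator $X\mapsto jX+\Theta'X-X\Theta''$ on $\mathrm{Hom}(W'',W')$ is invertible, since it is killed by a polynomial with roots in $(j-1,j+1)$. A unipotent change of splitting with pole order $\le5r+1$ therefore removes every $B_j$ with $j\ne0$. After this change $W\brh$ is standard, and $H$ has level $\le9r+1$.
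\end{proof}

\begin{theorem}\label{DMthm}
Let $\fX$ be a derived stack, locally of finite presentation over $K$, whose underived truncation is a quasi-compact Deligne--Mumford stack in the sense of \cite{LMB}. There is an integer $N$, depending only on $\fX$, for which the conclusions of Theorem \ref{boundthm} hold for all $(-2)$-shifted Poisson structures and all flat right connections on $\fX$.
\end{theorem}
\begin{proof}
Form the calculus of \S\ref{modelsn} using all affine \'etale $\fX$-schemes. Given such a scheme $V$, pull back to the subdivision of the category of objects over $V$. This gives a complex $C(V)$ with actions of $\hbar$ and $\hbar E_\pi$, functorial in $V$. The graded pieces for the filtration of Remark \ref{filtrmk} compute the cohomology of quasi-coherent complexes. Hence $C(-)$ satisfies \'etale hyperdescent, and its derived global sections are $C$.

Suppose that $V$ is equivalent to a chart $A$ with $n$ co-ordinates. We claim that the groups $\H^iC(V)$ have level $\le n$. Evaluation at the vertex $V$ reduces us to the Lie--Rinehart pair $(\sO(V),\sT(V))$. By homotopy invariance of derivations \cite[\S2]{poisson}, this pair is joined to $(A,\Der_K(A))$ by quasi-isomorphisms $(A_1,\sT_1)\to(A_2,\sT_2)$, in which we may take the modules to be cofibrant.

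For each such map, Poisson structures and flat connections on both sides can be compared on $(A_2,A_2\ten_{A_1}\sT_1)$. The comparison maps are bijective on homotopy classes, since they come from filtered quasi-isomorphisms of polyvectors and of de Rham algebras. By Remark \ref{filtrmk}, corresponding or homotopic data give quasi-isomorphic complexes $C$, compatibly with $\hbar$ and $\hbar E_\pi$. The claim now follows from Proposition \ref{torsionprop}.

Next, \'etale sheaves of $\Q$-vector spaces on $\fX$ have finite cohomological dimension. To see this, take a finite surjection $q\colon X'\to\pi^0\fX$ from a scheme to the underived truncation \cite[Th\'eor\`eme 16.6]{LMB}. Stratify the target so that $q$ is finite \'etale over each stratum, up to nilpotents. Every sheaf then has a finite filtration whose quotients are direct summands of sheaves of the form $q_*\mathscr F$. On $X'$, rational \'etale cohomology equals Nisnevich cohomology \cite[Proposition 14.23]{MVW}, and so vanishes in degrees above $k:=\dim X'$.

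Choose an \'etale hypercover $U_\bullet$ of $\fX$ by finite disjoint unions of charts. The complex of sheaves $\Q[U_{k+1}]\to\ldots\to\Q[U_0]$ has homology $\Q$ in degree $0$, and its only other homology is in degree $k+1$. By the bound on cohomological dimension, it splits in the derived category. Hence $C$ is a retract of the total complex of
\[
C(U_0)\to\ldots\to C(U_{k+1}),
\]
compatibly with $\hbar$ and $\hbar E_\pi$.

Repeated use of Lemma \ref{levellemma} now bounds the level of $\H^1C$ by an integer $r$ depending only on $k$ and on these charts. Put $N=r+1$. If $D^\alpha_\pi a=\hbar^jx$ with $j\ge N$, then $\hbar^rx=D^\alpha_\pi b$ for some $b\in C^0$, and $a-\hbar^{j-r}b$ is the required quantisation.
\end{proof}

\section{Obstructions of every order}\label{obssn}

If a chart has generators only in degrees $0$ and $-1$, then $\hat P^1=0$ and there are no obstructions. We now show that one generator of degree $-2$ already produces obstructions of every order.

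\subsection{Poisson structures from vector fields}

Let $A=K[e_1,\ldots,e_{n-1},\xi]$, with $\deg e_i=-1$, $\deg\xi=-2$ and $\delta=0$. Then $P=A[y_1,\ldots,y_{n-1},c]$, with $\deg y_i=0$ and $\deg c=1$, and
\[
\Delta=\sum_i\pd_{y_i}\pd_{e_i}+\pd_\xi\pd_c .
\]
Take $f\in(y)^2\subset K[y]$ and a polynomial vector field $V=\sum_iV_i\pd_{y_i}$, vanishing at the origin, with $V(f)=0$. Set
\[
\pi_{f,V}:=f+\sum_iV_ie_ic .
\]
This is a Poisson structure, as $\frac12[\pi_{f,V},\pi_{f,V}]=V(f)c$. Write $\nabla_{y_i}:=\hbar\pd_{y_i}+\pd f/\pd y_i$, and
\[
H_f:=K\ps{y,\hbar}\Big/\sum_i\nabla_{y_i}K\ps{y,\hbar}.
\]

\begin{lemma}\label{ghostlemma}
Fix any flat right connection on $A$, and let $1\le k\le\infty$. Then $\pi_{f,V}$ has a quantisation of order $k$ if and only if there is $u\in K\ps{y,\hbar}$ with constant term $1$ such that the class of $\dv(uV)$ lies in $\hbar^kH_f$.
\end{lemma}
\begin{proof}
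There are no $1$-forms of internal degree $0$ on $A$. By the Poincar\'e lemma, every flat right connection is therefore $d\beta$ for some $\beta\in F^1\DR$. The operator $I_{\exp\beta}$ preserves $1+\fm$ and conjugates $D_\pi^{d\beta}$ to $D_\pi$, so we may take the connection to be $0$.

For degree reasons, the elements of $1+\fm^0$ have the form $a=u+\sum_iW_ie_ic$, with $u$ as in the statement and $W_i\in K\ps{y,\hbar}$. Lemma \ref{conjlemma} gives
\[
D_\pi a=\Big(\dv(uV)+\sum_i\nabla_{y_i}W_i\Big)c .\qedhere
\]
\end{proof}

\subsection{Picard--Fuchs operators as obstructions}

Fix $m\ge1$, and rename the variables $y$ as $x_1,\ldots,x_m,t$. Put $w:=(x_1\cdots x_m)^2$, and define
\begin{align*}
\phi&:=\frac1m\sum_{i=1}^mx_i^{2m}-tw,\\
U&:=(1-t^m)w^{m-1}\pd_t+\frac12\sum_{i=1}^m(tw)^{i-1}\Big(\prod_{j>i}x_j^{2m}\Big)x_i\pd_{x_i}.
\end{align*}
Since $\frac12x_i\pd_{x_i}\phi=x_i^{2m}-tw$, the sum in $U(\phi)$ telescopes to $w^m-t^mw^m$. Hence $U(\phi)=0$. Write $\sO$ for the local ring $\Q[t]_{(t)}$.

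\begin{lemma}\label{PFlemma}
There is an operator $\Lambda\in\sO[\pd_t]$ of order $m$, with leading coefficient $1-t^m$, and a $K[\hbar]$-linear map $\ell\colon H_\phi\to K\ps t[\hbar]/\hbar^m$, with the following properties:
\begin{enumerate}
\item for $h\in K\ps t$, we have $\dv(hU)=\hbar^{m-1}\Lambda(h)$ in $H_\phi$;
\item for $u\in K\ps{x,t,\hbar}$ and $u_0:=u|_{x=\hbar=0}$, we have
\[
\ell(u)\equiv u_0 \bmod\hbar,\qquad \ell(\dv(uU))=\hbar^{m-1}\Lambda(u_0).
\]
\end{enumerate}
The same statements hold with further formal variables as parameters.
\end{lemma}
\begin{proof}
Grade $\sO[x,\hbar]$ by the group $\Z^m/\langle 2m\,\varepsilon_i-\mathbf 2\rangle$, where $\varepsilon_i$ is the standard basis and $\mathbf 2=(2,\ldots,2)$. We set $\deg x_i=\varepsilon_i$ and $\deg\hbar=\mathbf 2$. Then $w$ and $\phi$ have degree $\mathbf 2$, and $U$ has degree $(m-1)\mathbf 2$. Summing entries gives a coarser grading by non-negative integers, with pieces of finite rank over $\sO$.

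The Koszul complex of the commuting operators $\nabla_{x_i}$ reduces modulo $(t,\hbar)$ to the Koszul complex of the regular sequence $2x_i^{2m-1}$. By Nakayama's lemma and the local criterion of flatness,
\[
M:=\sO[x,\hbar]\Big/\sum_i\nabla_{x_i}\sO[x,\hbar]
\]
is therefore free over $\sO[\hbar]$ on the monomials $x^a$ with $0\le a_i\le2m-2$. Those of degree in $\Z\mathbf 2$ are $1,w,\ldots,w^{m-1}$.

Extend scalars to $K\ps t$. Define $\ell(hw^j):=\hbar^j\pd_t^jh$ for $j<m$, and let $\ell$ vanish on multiples of the other basis elements. This map is homogeneous. As $\hbar^m=0$ in the target, it kills everything of total degree greater than that of $\hbar^{m-1}$, so it extends to power series in $x$ and $\hbar$.

The operator $\nabla_t=\hbar\pd_t-w$ acts on $M$ with degree $\mathbf 2$, and
\begin{equation}\label{teqn}
\nabla_t(hw^j)=\hbar(\pd_th)w^j-hw^{j+1}.
\end{equation}
The map $\ell$ kills this element by definition when $j<m-1$, and for degree reasons when $j=m-1$. It also kills all elements of degree outside $\Z\mathbf 2$. So $\ell$ descends to $H_\phi$.

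Let $U'$ be the part of $U$ involving the $\pd_{x_i}$. By homogeneity, $\dv(U')=\sum_{j<m}b_j\hbar^{m-1-j}w^j$ in $M$, with $b_j\in\sO$. Equation \eqref{teqn} now gives (1), with
\[
\Lambda(h):=\pd_t^m\big((1-t^m)h\big)+\sum_{j<m}\pd_t^j(b_jh).
\]
The first part of (2) follows from homogeneity. For the second, the terms of $u-u_0$ contribute elements of total degree greater than that of $\hbar^{m-1}$, and $\ell$ kills these. All the constructions are continuous and linear over any additional parameters.
\end{proof}

\begin{theorem}\label{sharpthm}
For every $n\ge3$, the chart $K[e_1,\ldots,e_{n-1},\xi]$ carries a polynomial $(-2)$-shifted Poisson structure which has a quantisation of order $n-3$, but has no quantisation of order $n-2$ with respect to any flat right connection. The bound in Theorem \ref{boundthm} is thus optimal.
\end{theorem}
\begin{proof}
Take $m=n-2$, $f=\phi$ and $V=t^mU$. By Lemma \ref{PFlemma}(1), the class of $\dv(V)$ lies in $\hbar^{m-1}H_\phi$. On the other hand, if $u$ has constant term $1$, then
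\[
\ell(\dv(uV))|_{t=0}=\hbar^{m-1}\Lambda(t^mu_0)|_{t=0}=m!\,\hbar^{m-1}\ne0,
\]
whereas $\ell$ kills $\hbar^mH_\phi$. Now apply Lemma \ref{ghostlemma}.
\end{proof}

\begin{example}
The smallest case in which the first-order criterion fails is $n=4$. Here $\phi=\frac12(x_1^4+x_2^4)-tx_1^2x_2^2$, and $\Lambda=(1-t^2)\pd_t^2-2t\pd_t-\frac14$ is a Legendre operator, governing the periods of a pencil of elliptic curves.
\end{example}

\subsection{Arbitrary linear differential equations}

\begin{theorem}\label{univthm}
Fix $m\ge2$. Let $\Sigma$ be a finite system of homogeneous linear partial differential equations with polynomial coefficients, in unknowns $u_0,\ldots,u_J\in K\ps{t_1,\ldots,t_L}$. Then one can construct a polynomial $(-2)$-shifted Poisson structure $\pi$ on some chart $K[e_1,\ldots,e_{n-1},\xi]$ which has a quantisation of order $m-1$, and for which the following are equivalent, for any flat right connection:
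\begin{enumerate}
\item $\pi$ has a quantisation;
\item $\pi$ has a quantisation of order $m$;
\item $\Sigma$ has a solution with $u_0(0)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: a normal form for $\Sigma$.}
Add a variable $t_0$ which does not occur in the equations. This does not affect (3). Write $\Lambda_l$ for the operator $\Lambda$ in the variable $t_l$. We claim that after adding unknowns, we may assume that the equations have the form
\begin{equation}\label{normalform}
\sum_{j,l}\Lambda_l(v_{ijl}u_j)=0\qquad(1\le i\le I),
\end{equation}
with $v_{ijl}\in K[t_0,\ldots,t_L]$.

Introducing unknowns for derivatives, we need only express algebraic relations $\sum_jv_ju_j=0$ and relations $\pd_{t_l}u=\tilde u$ with $l\ge1$. The operator $\Xi:=\Lambda_0\circ t_0^m$ is bijective on power series, being triangular in powers of $t_0$ with diagonal entries $(a+m)!/a!$. Applying $\Xi$ to an algebraic relation puts it in the form \eqref{normalform}. For any unknown $u$, we can also introduce $\Xi^{-1}\Lambda_l(t_l^au)$ as a new unknown, by an equation of that form.

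The iterated commutators of $\Lambda_l$ with $t_l$ have orders $m,m-1,\ldots,0$, with invertible leading coefficients. So both $1$ and $\pd_{t_l}$ are left linear combinations of the operators $\Lambda_l\circ t_l^a$, for $0\le a\le m$, with coefficients in $\Q[t_l]_{(t_l)}$. These coefficients commute with $\Xi$. After applying $\Xi^{-1}$ and clearing denominators, the relation $\pd_{t_l}u=\tilde u$ thus becomes an algebraic relation between the new unknowns. This proves the claim.

\smallskip
\emph{Step 2: the Poisson structure.}
For $0\le l\le L$, take a copy $(\phi_l,U_l)$ of $(\phi,U)$, in the variable $t_l$ and its own variables $x$. Take further variables $p_j,q_j$ for $1\le j\le J$, and $s_i$ for $1\le i\le I$. Put $q_0:=1$ and $\Pi:=\prod_{j\ge1}p_jq_j$. Define
\[
f:=\sum_l\phi_l+\sum_{j\ge1}p_j^2q_j^2+\sum_is_i^3,\qquad V:=\sum_{i,j,l}s_i\frac{\Pi}{q_j}v_{ijl}U_l,
\]
and let $\pi:=\pi_{f,V}$. By Lemma \ref{PFlemma}(1), the class of $\dv(V)$ lies in $\hbar^{m-1}H_f$, so $\pi$ has a quantisation of order $m-1$. It is clear that (1) implies (2).

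\smallskip
\emph{Step 3:} (3) \emph{implies} (1).
Given a solution, put $u:=\sum_{j\ge0}q_ju_j$. In $H_f$ we have
\[
\dv(uV)=\hbar^{m-1}\sum_{i,j,j'}s_i\frac{\Pi q_{j'}}{q_j}\sum_l\Lambda_l(v_{ijl}u_{j'}).
\]
The terms with $j=j'$ sum to zero, by \eqref{normalform}. Each other term has different degrees in $p_k$ and $q_k$, for some $k$. The identity
\[
\nabla_{p_k}\circ p_k-\nabla_{q_k}\circ q_k=\hbar(p_k\pd_{p_k}-q_k\pd_{q_k})
\]
shows that $\hbar$ kills such elements in $H_f$. As $m\ge2$, the class of $\dv(uV)$ is zero, and Lemma \ref{ghostlemma} applies.

\smallskip
\emph{Step 4:} (2) \emph{implies} (3).
Define a continuous $K\brh$-linear functional $\lambda$ on $K\ps{p,q,\hbar}$ by
\[
\lambda(pq)=1,\qquad \lambda((pq)^{a+2})=-\tfrac12(a+1)\hbar\,\lambda((pq)^a)\quad\text{for $a$ odd},
\]
with $\lambda=0$ on all other monomials. It descends to $H_{p^2q^2}$, and modulo $\hbar$ it extracts the coefficient of $pq$. Similarly, $H_{s^3}$ is free on $1$ and $s$, and modulo $\hbar$ the dual basis extracts the coefficients of $1$ and $s$.

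Combining these functionals with a copy of $\ell$ for each $l$ gives maps
\[
\ell_i\colon H_f\to K\ps{t_0,\ldots,t_L}[\hbar]/\hbar^m
\]
which modulo $\hbar$ extract the coefficient of $s_i\Pi$. Here coefficients are taken with respect to all variables other than the $t_l$. For an arbitrary power series $u$, let $u_j$ be the coefficient of the monomial $q_j$. Lemma \ref{PFlemma}(2) gives
\[
\ell_i(\dv(uV))=\hbar^{m-1}\sum_{j,l}\Lambda_l(v_{ijl}u_j).
\]
If $u$ has constant term $1$ and the class of $\dv(uV)$ lies in $\hbar^mH_f$, then the $u_j$ solve \eqref{normalform}, with $u_0(0)=1$.
\end{proof}

\begin{corollary}\label{undeccor}
Fix $k\ge1$. There is no algorithm which decides whether a polynomial $(-2)$-shifted Poisson structure on a chart $\Q[e_1,\ldots,e_{n-1},\xi]$ admits a quantisation, even among those known to admit a quantisation of order $k$.
\end{corollary}
\begin{proof}
We use the argument of \cite[Theorem 4.11]{DL}. For $F\in\Z[a_1,\ldots,a_L]$, consider the system
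\[
\pd_{t_l}u_0=0\quad(1\le l\le L),\qquad \Big(\prod_l(1-t_l)\Big)F(t_1\pd_{t_1},\ldots,t_L\pd_{t_L})\,u_1=u_0 .
\]
Comparing coefficients, it has a solution with $u_0(0)=1$ if and only if $F$ has no zero in $\mathbb N^L$. By the negative solution of Hilbert's tenth problem \cite{Mati}, this is undecidable. The construction of Theorem \ref{univthm}, with $m=k+1$, is effective.
\end{proof}

\end{document}
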